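\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,framed}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\dd}{{\rm d}}
\newcommand{\bi}{\bar{I}}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\msun}{{\rm M}_{\odot}}

\title{Neutron stars as probes of Chern-Simons gravity:\\
exact bounds on the moment of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strongest constraint quoted for dynamical Chern-Simons gravity from neutron
stars, $\ell_{\rm CS}\leqslant 16$~km, rests on a first-order numerical fit to
the I-Love relation. We replace this fit by upper and lower bounds that hold at
every coupling and compactness, for every star whose mean density does not
increase outwards. The fractional change in the moment of inertia is smaller
than $16/21$ times the central redshift, and this constant is optimal. The main
lower bound is saturated by weakly gravitating incompressible stars. It follows
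that perturbation theory has broken down at $16$~km, and that the data behind
that constraint exclude no value of the coupling. We give the formula that turns
a more precise measurement into a valid constraint.
\end{abstract}

\section{Introduction}

\subsection{Neutron stars, frame dragging and parity}

A rotating star drags the inertial frames around it, and this reduces its moment
of inertia $I$. A quick estimate shows by how much. For a star of mass $M$ and
radius $R$, with compactness $C=M/R\approx0.16$ and $I\approx0.35\,MR^2$, the
frames at the surface rotate at a fraction
\begin{equation}
  2I/R^3\approx0.1
\end{equation}
of the stellar angular velocity. The fraction is a few times larger at the
center. Removing frame dragging altogether would therefore raise $I$ by a few
tens of percent.

This number matters for dynamical Chern-Simons gravity~\cite{JP}, in which a
pseudoscalar field couples to the parity-odd Pontryagin density through a length
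$\ell\equiv\ell_{\rm CS}$. Static stars and their tidal deformability $\bl$ are
the same as in general relativity~\cite{Gupta}. The moment of inertia does
change, but only because frame dragging changes. We should then expect a limit
to the size of the effect, however large $\ell$ may be.

\subsection{Motivations for going beyond first order}

The I-Love relation between $\bi=I/M^3$ and $\bl$ depends very little on the
equation of state~\cite{YY}. Its Chern-Simons correction has been computed
numerically to first order in $\ell^4$~\cite{YSYT,Gupta}, following the proposal
of Ref.~\cite{YPOL} to test the theory with moments of inertia.
Silva et al.~\cite{SHCY} fitted this correction by
\begin{equation}
  \delta\bi=6.15\times10^{-2}\,\bar\xi\,\bl^{-b/5},
  \qquad b=4,\qquad \bar\xi=4\ell^4/M^4 .
  \label{eq:fit}
\end{equation}
From NICER and GW170817 data they then obtained $\ell\leqslant16$~km, or
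$\alpha^{1/2}\leqslant8.5$~km in their notation. Silva's review~\cite{Silva}
presents this as the best constraint on the theory. However, at $16$~km the
shift predicted by Eq.~\eqref{eq:fit} at the edge of the error box is $40\%$.
Can the theory produce such a shift?

The closest earlier work is that of Ali-Ha\"imoud and Chen~\cite{AHC}. They
derived the slow-rotation equations at arbitrary coupling, solved them in closed
form for a nonrelativistic star of constant density, and integrated them for
realistic equations of state. They discovered that $I$ increases with $\ell$ and
saturates at a fractional change of order $C$. Their results concern particular
stellar models. In general relativity, bounds on $I$ and on frame dragging that
hold for whole classes of stars have a long history~\cite{Hartle78,KP,Pareja}.
We know of no such bounds in Chern-Simons gravity, and of no earlier
confrontation of the saturation with the $16$~km constraint.

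\subsection{Goals and the structure of this paper}

Let $I_0$ be the moment of inertia in general relativity, and let $z_{\rm c}$ be
the redshift from the star's center to infinity. We will prove that, for every
$\ell>0$,
\begin{equation}
  \left[1-\frac{2I_0}{\Lambda R_*^3}\left(1-\frac{\tanh x}{x}\right)\right]^{-1}
  \leqslant\frac{I}{I_0}<1+\frac{16}{21}\,z_{\rm c}\,,
  \label{eq:main}
\end{equation}
where
\begin{equation}
  R_*=\sqrt{\frac{5I_0}{2M}}-\frac{5M}{14}\,,\qquad
  x=\sqrt{32\Lambda}\,\frac{\ell^2M}{R_*^3}\,.
  \label{eq:Rstar}
\end{equation}
The number $\Lambda\geqslant1$, defined in Eq.~\eqref{eq:Lambda}, measures the
concentration of the star and drops out at first order in $\ell^4$. We work to
linear order in the spin and make no other approximation.

In Sec.~\ref{sec:star} we set up the equations and determine how $I$ depends on
$\ell$. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower
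bounds. Each derivation ends with a box stating the theorem that it proves.
In Sec.~\ref{sec:test} we return to the observations; only there do we use
empirical fits. Section~\ref{sec:summary} is a summary. We set $G=c=1$.

\section{The equilibrium configuration of a slowly rotating star}
\label{sec:star}

\subsection{General relativity}

To first order in the angular velocity $\Omega$, the line element
is~\cite{Hartle67}
\begin{equation}
  \dd s^2=-e^{2\nu}\dd t^2+e^{2\lambda}\dd r^2
  +r^2\left[\dd\theta^2+\sin^2\theta\,(\dd\phi-\Omega\,\omega\,\dd t)^2\right],
  \qquad e^{-2\lambda}=1-\frac{2m}{r}\,.
\end{equation}
With $\varepsilon$ the energy density and $p$ the pressure, we define
\begin{equation}
  q=\frac{m}{r^3}\,,\qquad W=q-\frac{4\pi}{3}\varepsilon\,,\qquad
  \Phi=\nu+\lambda\,.
\end{equation}
The Tolman-Oppenheimer-Volkoff equations then give
\begin{equation}
  q'=-\frac{3W}{r}\,,\quad
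  \nu'=re^{2\lambda}(q+4\pi p)\,,\quad
  p'=-(\varepsilon+p)\nu'\,,\quad
  \Phi'=4\pi re^{2\lambda}(\varepsilon+p)\,.
  \label{eq:tov}
\end{equation}

Throughout, a \emph{star} is a solution of these equations with a regular center,
finite radius $R$, mass $M>0$ and $r>2m$. We require that $\varepsilon\geqslant0$
be bounded and piecewise continuous, that $p\geqslant0$ be continuous, and that
\begin{equation}
  W\geqslant0\,.
\end{equation}
The last condition says that the mean density does not increase outwards. It
holds whenever $\varepsilon$ is a nondecreasing function of $p$, so phase
transitions and self-bound stars are included. Note that $\Phi$ is nondecreasing
and vanishes for $r\geqslant R$, that $e^{-\Phi(0)}=1+z_{\rm c}$, and that
$r^3W\leqslant M$.

Write $\varpi=1-\omega$, and use the subscript $0$ for general relativity.
Hartle's equation reads
\begin{equation}
  (e^{-\Phi}r^4\varpi_0')'=6w\varpi_0\,,\qquad
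  w=\tfrac{8\pi}{3}(\varepsilon+p)r^4e^{\lambda-\nu}
   =\tfrac23r^3e^{-\Phi}\Phi'\,.
  \label{eq:hartle}
\end{equation}
Its regular solution with $\varpi_0(\infty)=1$ is positive and increasing. The
moment of inertia enclosed within radius $r$ is
\begin{equation}
  J(r)=\int_0^rw\varpi_0\,\dd r=\tfrac16e^{-\Phi}r^4\varpi_0'\,.
\end{equation}
Outside the star, $J=I_0$ and $\varpi_0=1-2I_0/r^3$. Without frame dragging, the
moment of inertia would be $I_\infty=\int w\,\dd r$. Here and below, radial
integrals without limits run over $(0,\infty)$.

\subsection{Dynamical Chern-Simons gravity}

\subsubsection{The equations of slow rotation}

We use the normalization of Ref.~\cite{Silva},
\begin{equation}
  S=\frac1{16\pi}\int\dd^4x\sqrt{-g}\,
  \left[\mathcal R-2(\partial\vartheta)^2+\ell^2\vartheta\,{}^*\!RR\right]+S_{\rm m}\,,
\end{equation}
where $\mathcal R$ is the Ricci scalar and ${}^*\!RR$ the Pontryagin density.
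The static background is unchanged, and $\vartheta=\Omega f(r)\cos\theta$.
Equations (36), (27) and (35) of Ref.~\cite{AHC} become\footnote{Their coupling
$\ell_{\rm cs}$ and field $\vartheta_1$ are related to ours by
$\ell^4=4\pi\ell_{\rm cs}^4$ and $\Omega f=\sqrt{4\pi}\,\vartheta_1$.}
\begin{subequations}
\label{eq:cs}
\begin{align}
  \left(e^{-\Phi}r^4\varpi'+24\ell^2r^2Wf\right)'&=6w\varpi\,,\\
  -\left(e^{\nu-\lambda}r^2f'\right)'+2e^{\Phi}f&=12\ell^2r^2W\varpi'\,,\\
  I&=\int w\varpi\,\dd r\,.
\end{align}
\end{subequations}
The fields $\omega$ and $f$ are regular at the center and vanish at infinity.
These equations are exact in $\ell$.

\subsubsection{The dependence on the coupling}

We now bring Eqs.~\eqref{eq:cs} to a self-adjoint form. The resulting integral
representation is of the kind used to bound the effective properties of
composite media~\cite{Bergman}. Define
\begin{align}
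  A(\omega,\chi)&=\int\left(\tfrac16e^{-\Phi}r^4\omega'\chi'+w\,\omega\chi\right)\dd r\,,
  \nonumber\\
  a(f,g)&=\int e^{\Phi}\left(e^{-2\lambda}r^2f'g'+2fg\right)\dd r\,,\qquad
  c(\chi,g)=\int r^2W\chi'g\,\dd r\,.
\end{align}
Let $\mathcal H$ and $\mathcal F$ be the Hilbert spaces of locally absolutely
continuous functions that vanish at infinity and have finite norm in $A$ and
$a$, respectively. Finite norm excludes the singular behaviors
$\omega\sim r^{-3}$ and $f\sim r^{-2}$ at the center. The boundary-value problem,
including the junction conditions at density jumps, is
\begin{equation}
  A(\omega,\chi)-4\ell^2c(\chi,f)=\int w\chi\,\dd r\,,\qquad
  a(f,g)=-12\ell^2c(\omega,g)\,,
  \label{eq:weak}
\end{equation}
for all $\chi\in\mathcal H$ and $g\in\mathcal F$.

The Cauchy-Schwarz inequality gives
$c(\chi,g)^2\leqslant3W_{\max}^2A(\chi,\chi)\,a(g,g)$, where $W_{\max}=\sup W$.
Hence $a(T\chi,g)=c(\chi,g)$ defines a bounded operator
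$T:\mathcal H\to\mathcal F$. The operator $B=48\,T^*T$ is self-adjoint, with
spectrum in $[0,144W_{\max}^2]$. Since $\int w\chi\,\dd r=A(\omega_0,\chi)$,
Eqs.~\eqref{eq:weak} are equivalent to
\begin{equation}
  f=-12\ell^2T\omega\,,\qquad(1+\ell^4B)\,\omega=\omega_0\,.
\end{equation}
They therefore have exactly one solution, and
\begin{equation}
  I=I_\infty-A\big(\omega_0,(1+\ell^4B)^{-1}\omega_0\big)\,.
\end{equation}
Let $\mu$ be the spectral measure of $B$ in the vector $\omega_0$. Its total mass
is
\begin{equation}
  \Delta=A(\omega_0,\omega_0)=I_\infty-I_0\,,
\end{equation}
and the spectral theorem gives Eq.~\eqref{eq:stieltjes} below.

The kernel of $B$ consists of the functions with $W\chi'=0$ almost everywhere.
It does not contain $\omega_0$, because $W\omega_0'\neq0$ outside the star. Thus
$\mu$ is not concentrated at zero, and $I$ is strictly increasing in $\ell$. If
$W>0$ almost everywhere, the kernel is trivial, and $I\to I_\infty$ as
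$\ell\to\infty$. Finally, we apply Jensen's inequality for the probability
measure $\mu/\Delta$ to the convex functions $\kappa^n$ and to the concave
function $\ell^4\kappa/(1+\ell^4\kappa)$. This gives Eqs.~\eqref{eq:jensen}.

\begin{framed}
\noindent\textbf{Box 1 (Theorem 1): dependence on the coupling.}
Every star has a unique slowly rotating solution for each $\ell$, and
\begin{equation}
  I=I_0+\int\frac{\ell^4\kappa}{1+\ell^4\kappa}\,\dd\mu(\kappa)\,,
  \label{eq:stieltjes}
\end{equation}
where $\mu$ is a compactly supported positive measure on $[0,\infty)$ of mass
$\Delta$, independent of $\ell$. Thus $I$ is increasing and concave in $\ell^4$,
and $I<I_\infty$. In the expansion $I=I_0+I_1\ell^4-I_2\ell^8+\dots$, the
coefficients $I_n=\int\kappa^n\dd\mu$, $n\geqslant1$, are positive, and
\begin{equation}
  I_n\geqslant\Delta\left(\frac{I_1}{\Delta}\right)^n,\qquad
  I-I_0\leqslant\frac{\ell^4I_1\,\Delta}{\ell^4I_1+\Delta}\,.
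  \label{eq:jensen}
\end{equation}
In particular, the expansion diverges if $\ell^4I_1\geqslant\Delta$.
\end{framed}

\section{The largest possible correction}
\label{sec:upper}

Box~1 reduces the upper bound to a question in general relativity: how large can
$\Delta$ be? We answer it in three steps, using the variables
\begin{equation}
  z(r)=e^{\Phi(r)-\Phi(0)}-1\,,\qquad X=r\Phi'\,,\qquad
  u=r\varpi_0'/\varpi_0\,.
\end{equation}
All three are nonnegative and vanish at the center, and $z(R)=z_{\rm c}$. From
their definitions and Eq.~\eqref{eq:hartle},
\begin{equation}
  rz'=(1+z)X\,,\qquad ru'=(u+4)X-u(u+3)\,.
  \label{eq:zu}
\end{equation}

We will use the following elementary fact twice. Suppose that a locally
absolutely continuous function tends to zero as $r\to0$, and that its derivative
is nonnegative almost everywhere on the set where the function is negative. Then
the function is never negative. We call this the \emph{barrier argument}.

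\subsection{The growth of the redshift}

We first show that
\begin{equation}
  X\leqslant2z\,.
  \label{eq:X}
\end{equation}
We start as in Buchdahl's proof of the compactness limit~\cite{Buchdahl}.
Equations~\eqref{eq:tov} imply
\begin{equation}
  \left[e^\Phi(q+4\pi p)\right]'=e^\Phi q'\leqslant0\,,\qquad
  (e^\nu)'=re^\lambda\,e^\Phi(q+4\pi p)\,.
\end{equation}
Fix $r$, and write $y=e^{-\lambda(r)}$ and $\eta=1/[1+z(r)]$. For $\tilde r<r$
we have $e^{\lambda(\tilde r)}\geqslant[1-2q(r)\tilde r^2]^{-1/2}$. Integrating
the second equation from the center gives
\begin{equation}
  e^{\nu(r)}-e^{\nu(0)}\geqslant e^\Phi(q+4\pi p)\,\frac{r^2}{1+y}\,,
  \quad\text{that is,}\quad
  r^2(q+4\pi p)\leqslant(1+y)(y-\eta)\,.
\end{equation}
Since $2qr^2=1-y^2$ and $p\geqslant0$, it follows that $y\geqslant(1+2\eta)/3$.
Using $4\pi\varepsilon\leqslant3q$, we find
\begin{equation}
  X\leqslant\frac{2qr^2+r^2(q+4\pi p)}{y^2}
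  \leqslant\frac{1+y}{y^2}\,(1-\eta)
  \leqslant\frac{6(2+\eta)}{(1+2\eta)^2}\,(1-\eta)\,.
\end{equation}
The identity $(1+2\eta)^2-3\eta(2+\eta)=(1-\eta)^2$ shows that the last
expression is at most $2(1-\eta)/\eta=2z$.

\subsection{The growth of the frame dragging}

Next we show that
\begin{equation}
  Q=16z(u+4)-40u-11u^2\geqslant0\,.
  \label{eq:Q}
\end{equation}
From Eqs.~\eqref{eq:zu},
\begin{equation}
  rQ'=X(u+4)(32z-24-22u)+u(u+3)(40+22u-16z)\,.
\end{equation}
Consider a point at which $Q<0$. Then $u>0$, and $v=16z/u$ satisfies
\begin{equation}
  v<10+\frac{u}{u+4}<11\,.
\end{equation}
The coefficient of $X$ is therefore negative, and Eq.~\eqref{eq:X} allows us to
replace $X$ by $2z=uv/8$. The result is
\begin{equation}
  \frac{rQ'}{u}\geqslant\tfrac14(v^2-15v+88)\,u^2+(v^2-17v+106)\,u+120-12v\,.
\end{equation}
For every real $v$, the first bracket is positive and the second exceeds $33$.
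Also $120-12v>-3u$. Hence $Q'>0$ at such a point. Since $Q(0)=0$, the barrier
argument proves Eq.~\eqref{eq:Q}.

\subsection{The ceiling on the moment of inertia}

Consider the function
\begin{equation}
  \hat I(r)=\frac{J}{\varpi_0+r\varpi_0'/3}=\frac{e^{-\Phi}r^3u}{2(u+3)}\,,
\end{equation}
which vanishes at the center and equals $I_0$ at the surface.
Equations~\eqref{eq:zu} give
$r\hat I'=e^{-\Phi}r^3X(12-u^2)/[2(u+3)^2]$. For any constant $\beta$, we then
have
\begin{equation}
  r\left[(1+\beta z)\hat I-\int_0^rw\,\dd r\right]'
  =\frac{e^{-\Phi}r^3X}{2(u+3)^2}
  \left[3\beta z(u+4)+(3\beta-8)u+\left(\beta-\tfrac73\right)u^2\right].
\end{equation}
For $\beta=16/21$, the last bracket is exactly $Q/7$. Integrating from $0$ to $R$
gives $I_\infty\leqslant(1+16z_{\rm c}/21)I_0$.

Can the constant be reduced? For a fixed density profile and $C\to0$, we have
$\Delta\simeq6\int J^2r^{-4}\dd r$, $J\simeq\frac23\int_0^rr^2\dd m$ and
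$z_{\rm c}\simeq\int\dd m/r$. Constant density gives $\Delta/I_0\simeq8C/7$ and
$z_{\rm c}\simeq3C/2$, whose ratio is $16/21$. The profiles
$\varepsilon\propto1-\delta\,r^2/R^2$ with $0<\delta<1$ have $W>0$ for all $r>0$,
so they reach $I_\infty$ as $\ell\to\infty$. Taking next $C\to0$ and then
$\delta\to0$ shows that no smaller constant is possible.

\begin{framed}
\noindent\textbf{Box 2 (Theorem 2): the upper bound.}
For every star and every $\ell$,
\begin{equation}
  I-I_0<\Delta\leqslant\frac{16}{21}\,z_{\rm c}\,I_0\,.
  \label{eq:ceiling}
\end{equation}
The bound on $I-I_0$ is false if $16/21$ is replaced by any smaller constant.
\end{framed}

A mass term for $\vartheta$ only adds a positive term to $a(f,f)$. Box~1 and
inequality~\eqref{eq:ceiling} therefore also hold for a massive pseudoscalar.

\section{The smallest possible correction}
\label{sec:lower}

To exclude a value of $\ell$ we need the opposite statement, namely that no
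equation of state can hide the effect.

\subsection{A variational inequality}

Taking $\chi=\omega$ and $g=f$ in Eqs.~\eqref{eq:weak} gives
\begin{equation}
  I=\int\left(w\varpi^2+\tfrac16e^{-\Phi}r^4\varpi'^2\right)\dd r+\tfrac13a(f,f)\,.
  \label{eq:energy}
\end{equation}
At $\ell=0$ this reads $I_0=\int(w\varpi_0^2+6e^\Phi J^2/r^4)\,\dd r$. Let
$g\in\mathcal F$ be arbitrary and let $\alpha=I/I_0$. Expanding
$a(f-Ig,f-Ig)\geqslant0$ and $w(\varpi-\alpha\varpi_0)^2\geqslant0$, and using
$J'=w\varpi_0$, we obtain
\begin{align}
  \tfrac13a(f,f)&\geqslant8\ell^2I\int r^2W\varpi'g\,\dd r-\tfrac13I^2a(g,g)\,,\\
  \int w\varpi^2\dd r&\geqslant2\alpha I_0-2\alpha\int J\varpi'\dd r
  -\alpha^2\int w\varpi_0^2\,\dd r\,.
\end{align}
We insert these in Eq.~\eqref{eq:energy}. The terms containing $\varpi'$ satisfy
\begin{equation}
  \tfrac16e^{-\Phi}r^4\varpi'^2-2(\alpha J-4\ell^2Ir^2Wg)\,\varpi'
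  \geqslant-6e^\Phi r^{-4}(\alpha J-4\ell^2Ir^2Wg)^2\,.
\end{equation}
Collecting terms and dividing by $I^2$, we find
\begin{equation}
  \frac1{I_0}-\frac1I\geqslant48\ell^2\int\frac{kWg}{r^2}\,\dd r
  -96\ell^4\int e^\Phi W^2g^2\,\dd r-\tfrac13a(g,g)\,,
  \qquad k=\frac{e^\Phi J}{I_0}\,.
  \label{eq:var}
\end{equation}
The function $k$ increases from $0$ at the center to $1$ at the surface, and
equals $1$ outside.

The key step is to use the mean density as the coordinate of the trial function.
We choose $g=r\,h(q(r))$, where $h$ is bounded and Lipschitz with $h(0)=0$, and
we introduce the positive measure $\dd\sigma=-\dd q=3W\dd r/r$. Since
$e^\Phi\leqslant1$ and $e^{-2\lambda}\leqslant1$, an integration by parts gives
\begin{equation}
  a(g,g)\leqslant\int(r^2g'^2+2g^2)\,\dd r
  =\int r^4\left(\frac{\dd h}{\dd r}\right)^2\dd r
  =3\int r^3W\dot h^2\,\dd\sigma\leqslant3M\int_0^\infty\dot h^2\,\dd q\,,
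\end{equation}
where $\dot h=\dd h/\dd q$. Equation~\eqref{eq:var} becomes
\begin{equation}
  \frac1{I_0}-\frac1I\geqslant
  \int\left(16\ell^2kh-32\ell^4e^\Phi r^3Wh^2\right)\dd\sigma
  -M\int_0^\infty\dot h^2\,\dd q\,.
  \label{eq:varq}
\end{equation}

\subsection{The effective radius of a star}

The strength of the source in Eq.~\eqref{eq:varq} is set by $\int k\,\dd\sigma$.
We will show that the radius $R_*$ of Eq.~\eqref{eq:Rstar} is positive, and that
\begin{equation}
  \int k\,\dd\sigma\geqslant q_*\equiv M/R_*^3\,.
  \label{eq:source}
\end{equation}
This inequality involves neither the actual radius nor the equation of state.

Define
\begin{equation}
  K=I_0k=\tfrac16r^4\varpi_0'\,,\quad V=\varpi_0+\tfrac13r\varpi_0'\,,\quad
  i=\frac KV\,,\quad\Theta=1-\frac i{2r^3}\,,\quad L(r)=\int_0^rqK'\,\dd r\,.
\end{equation}
Here $\Theta=(1+u/4)/(1+u/3)>0$. At the surface, $V=1$ and $i=I_0$, and an
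integration by parts gives $L(R)=I_0\int k\,\dd\sigma$.
Equation~\eqref{eq:hartle} implies $V'=\frac43\Theta V\Phi'\geqslant0$ and
$K'=\frac12r^3V'$. Moreover, $p\geqslant0$ implies $m'\leqslant(r-2m)\Phi'$. Hence
\begin{equation}
  L'=\tfrac12mV'\,,\qquad Vi'=\left(\tfrac12r^3-i\right)V'\,,\qquad
  Vm'\leqslant\frac{3(r-2m)}{4\Theta}\,V'\,.
  \label{eq:Lim}
\end{equation}
With $\gamma=5/14$, let
\begin{equation}
  s=\sqrt{5i/(2m)}-\gamma m\,,\qquad F(m,i)=mi/s^3\,,\qquad D=L-VF\,.
\end{equation}
Near the center, $m$ is of order $r^3$ and $i$ is of order $r^5$, so that $s>0$
and $D\to0$. We work on the largest interval starting at the center on which
$s>0$.

Consider a point at which $D<0$. Because $q$ is nonincreasing, $L\geqslant qK$.
Thus $qK<mK/s^3$, which means $r>s$. Choose the unit of length so that $m=1$ at
this point, and write $n=s+\gamma$. Then $r>2$, $i=2n^2/5$, and
\begin{equation}
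  \frac{\partial F}{\partial i}=-\frac{s+3\gamma}{2s^4}\,,\qquad
  \frac{\partial F}{\partial m}=\frac{i\,(5s+9\gamma)}{2s^4}>0\,.
\end{equation}
Equations~\eqref{eq:Lim} give
\begin{equation}
  4s^4\Theta D'\geqslant V'\left\{\Theta\left[2s^4+(s+3\gamma)r^3-\tfrac{12}5n^3\right]
  -3n^2\left(s+\tfrac95\gamma\right)(r-2)\right\}.
\end{equation}
We substitute $\Theta=1-n^2/(5r^3)$, drop the positive term $12n^5/(25r^3)$, and
use $2s^4/r^3+s+3\gamma\leqslant3n$. The expression in braces is then at least
\begin{equation}
  H(r)=2s^4+(s+3\gamma)r^3-3n^3-3n^2\left(s+\tfrac95\gamma\right)(r-2)\,.
\end{equation}
There are two cases.
\begin{enumerate}
\item If $s\leqslant\gamma$, then $s+3\gamma>1$, $n<1$ and
$s+9\gamma/5\leqslant1$. Hence $H\geqslant r^3-3r+3>0$.
\item If $s>\gamma$, we expand the cubic $H$ in $t=r-s>0$. Using $14\gamma/5=1$,
\begin{align}
  H(s)&=\tfrac35\gamma n\left[(18-9\gamma)s+13\gamma\right]\geqslant7\gamma n^2\,,
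  \nonumber\\
  H'(s)&=-\tfrac35\gamma\,(4s^2+23\gamma s+9\gamma^2)\geqslant-7\gamma n^2\,,
  \nonumber\\
  \tfrac12H''(s)&=3s(s+3\gamma)\geqslant3n^2\,.
\end{align}
The coefficient of $t^3$ is positive, so
$H\geqslant n^2\left(\frac52-\frac52t+3t^2\right)>0$.
\end{enumerate}

Thus $D'\geqslant0$ wherever $D<0$, and the barrier argument gives $D\geqslant0$
on the interval. On it we also have $L\leqslant q(0)K$, and therefore
$s^3\geqslant m/q(0)$. This prevents $s$ from reaching zero, so the interval
includes the surface. There $s=R_*$, and $D(R)\geqslant0$ is
Eq.~\eqref{eq:source}.

\subsection{The floor on the moment of inertia}

Let $\psi(q)\geqslant0$ be nondecreasing, and equal to a constant $\psi_*$ for
$q\geqslant q_*$. Equation~\eqref{eq:source} and $k\leqslant1$ give
\begin{equation}
  \int k\psi\,\dd\sigma=\psi_*\int k\,\dd\sigma-\int k(\psi_*-\psi)\,\dd\sigma
  \geqslant\int_0^{q_*}\psi\,\dd q\,.
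  \label{eq:bathtub}
\end{equation}
We now make three choices of $h$ in Eq.~\eqref{eq:varq}.

First, take $h=4\ell^2(2q_*q-q^2)/M$ for $q\leqslant q_*$, continued as a
constant. The term containing $h^2$ is $O(\ell^8)$.
Equation~\eqref{eq:bathtub} with $\psi=h$ then gives
$1/I_0-1/I\geqslant64\ell^4q_*^3/(3M)+O(\ell^8)$. This proves
Eq.~\eqref{eq:floor1} below.

Second, we retain the term containing $h^2$ by means of the concentration
parameter
\begin{equation}
  \Lambda=\sup_{r>0}\frac{r^3W(r)/M}{J(r)/I_0}\geqslant1\,,
  \label{eq:Lambda}
\end{equation}
which is a property of the star in general relativity. By definition,
$e^\Phi r^3W\leqslant\Lambda Mk$. If $\Lambda$ is finite, we take
\begin{equation}
  h=\frac1{4\Lambda M\ell^2}\left[1-\frac{\cosh[x(1-q/q_*)]}{\cosh x}\right]
  \quad\text{for }q\leqslant q_*\,,
\end{equation}
again continued as a constant. The function
$\psi=16\ell^2h-32\Lambda M\ell^4h^2$ is nonnegative and nondecreasing, so
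Eq.~\eqref{eq:bathtub} applies. On $(0,q_*)$, the function $h$ solves
$-M\ddot h+32\Lambda M\ell^4h=8\ell^2$, with $h(0)=\dot h(q_*)=0$. Therefore
\begin{equation}
  \frac1{I_0}-\frac1I\geqslant\int_0^{q_*}(\psi-M\dot h^2)\,\dd q
  =8\ell^2\int_0^{q_*}h\,\dd q\,,
\end{equation}
and the last integral evaluates to Eq.~\eqref{eq:floor2}.

Third, we can avoid $\Lambda$ if the radius is known. Let $q_R=M/R^3$ and
$\zeta=\sqrt{32}\,\ell^2q_R$. We use only that $k=1$ outside the star, that
$k\geqslant0$ inside, and that $e^\Phi r^3W\leqslant M$. With $\tau=\zeta q/q_R$,
take
\begin{equation}
  4M\ell^2h=\begin{cases}
  1-e^{-\tau}-e^{-\zeta}\sinh\tau\,,&\tau\leqslant\zeta\,,\\
  (\cosh\zeta-1)\,e^{-\tau}\,,&\tau\geqslant\zeta\,.\end{cases}
\end{equation}
This function is nonnegative and continuously differentiable. The combination
$-M\ddot h+32M\ell^4h$ equals $8\ell^2$ for $q<q_R$ and vanishes for $q>q_R$.
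The right-hand side of Eq.~\eqref{eq:varq} is thus at least
$8\ell^2\int_0^{q_R}h\,\dd q$, which gives Eq.~\eqref{eq:floor3}.

\begin{framed}
\noindent\textbf{Box 3 (Theorem 3): the lower bounds.}
For every star, $R_*>0$ and
\begin{equation}
  I_1\geqslant\frac{64}{3}\,\frac{M^2I_0^2}{R_*^9}\,.
  \label{eq:floor1}
\end{equation}
For every $\ell>0$, with $x=\sqrt{32\Lambda}\,\ell^2M/R_*^3$ and
$\zeta=\sqrt{32}\,\ell^2M/R^3$,
\begin{align}
  \frac1{I_0}-\frac1I&\geqslant\frac2{\Lambda R_*^3}\left(1-\frac{\tanh x}x\right)
  \qquad(\text{if }\Lambda<\infty)\,,
  \label{eq:floor2}\\
  \frac1{I_0}-\frac1I&\geqslant\frac2{R^3}
  \left(1-\frac{3-4e^{-\zeta}+e^{-2\zeta}}{2\zeta}\right).
  \label{eq:floor3}
\end{align}
\end{framed}

How sharp are these bounds? An incompressible star has $W=0$ in its interior, so
$\Lambda=1$, and $R_*/R\to1$ as $C\to0$. Equation~(55) of Ref.~\cite{AHC} states
that, to lowest order in $C$, this star has
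\begin{equation}
  \frac{I-I_0}{I_0}=\frac{4C}5\left(1-\frac{\tanh\zeta}\zeta\right).
  \label{eq:ahc}
\end{equation}
It therefore saturates Eqs.~\eqref{eq:floor1} and~\eqref{eq:floor2} in the
weak-field limit, the latter at every $\zeta$. The value $\Lambda=1$ is not
peculiar to constant density. In the Newtonian limit it also holds for the
Tolman~VII profile $\varepsilon\propto1-\hat r^2$, where $\hat r=r/R$. Indeed,
this profile has $r^3W/M=\hat r^5$ and
$J/I_0=(7\hat r^5-5\hat r^7)/2\geqslant\hat r^5$.

\section{Tests of gravity with the I-Love relation}
\label{sec:test}

\subsection{The existing constraint}

The test of Refs.~\cite{SHCY,Silva} asks whether the I-Love curve passes through
the $90\%$ error box of a $1.4~\msun$ star,
\begin{equation}
  70\leqslant\bl\leqslant580\,,\qquad11.3\leqslant\bi\leqslant19.1\,.
\end{equation}
The first range comes from GW170817~\cite{LVC}. The second is inferred from
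NICER data, and we treat it as a measurement of $\bi$, as the original test
does. We also adopt the same general-relativistic fit,\footnote{We use the
constant $2.695$ of Ref.~\cite{SHCY}. It is printed as $2.965$ in
Ref.~\cite{Silva}.}
\begin{equation}
  \bi_0=0.584\,\bl^{2/5}+0.980\,\bl^{1/5}+2.695\,,
  \label{eq:ilove}
\end{equation}
and allow it an error of $1\%$.

We need an idea of the size of $z_{\rm c}$. For the Tolman~VII solution, a
standard analytical model of neutron stars~\cite{LP},
\begin{equation}
  \frac1{1+z_{\rm c}}=\sqrt{1-\frac{5C}3}\,
  \cos\left[\arctan\sqrt{\frac C{3-6C}}
  +\frac12\ln\frac{1+2\sqrt{3(1-2C)/C}}{2\sqrt{3/C}-5}\right],
\end{equation}
and $\bi_0\approx\frac27C^{-2}(1-1.1C-0.6C^2)^{-1}$. This gives
$z_{\rm c}\approx0.59$ at $\bi_0=11.5$ ($C\approx0.178$), and
$z_{\rm c}\approx0.50$ at $\bi_0=13.6$ ($C\approx0.161$).

\paragraph{No coupling is excluded.}
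Consider a star with $\bl=300$, for which Eq.~\eqref{eq:ilove} gives
$11.3<\bi_0<11.6$. Its tidal deformability does not depend on $\ell$. If
$z_{\rm c}\leqslant0.84$, which is well above the value just found, Boxes~1
and~2 give
\begin{equation}
  11.3<\bi<11.6\times1.64<19.1\qquad\text{for every }\ell\,.
\end{equation}
This star never leaves the error box. A constraint that does not assume an
equation of state must hold for this star too. Hence these data place no upper
limit on $\ell$.

\paragraph{The expansion fails at 16~km.}
One might object that the theory is only an effective one~\cite{DHW}, so that
solutions at large $\ell$ should not be trusted. This does not rescue the
constraint. The value $16$~km is the coupling at which the first-order curve
passes through the corner $(580,\,19.1)$. There $\bi_0=13.64$, and
Eq.~\eqref{eq:fit} gives $\ell^4I_1/M^3=5.44$. By Eqs.~\eqref{eq:jensen}
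and~\eqref{eq:ceiling}, the first neglected term satisfies
\begin{equation}
  \frac{\ell^8I_2}{\ell^4I_1}\geqslant\frac{\ell^4I_1}\Delta
  \geqslant\frac{0.52}{z_{\rm c}}\,.
\end{equation}
For $z_{\rm c}\approx0.5$, it is at least about as large as the term that was
kept, and it has the opposite sign. The second of Eqs.~\eqref{eq:jensen} then
limits the true shift to $2.7$, about half of the first-order value. Even for
$z_{\rm c}=0.84$, the neglected term exceeds $60\%$ of the retained one.

Reference~\cite{SHCY} checked the approximation by noting that
$4\ell^4M^2/R^6\approx0.23$. The parameter that controls Eq.~\eqref{eq:ahc} is
eight times larger, $\zeta^2\approx1.8$. This explains why the check did not
reveal the problem.

\subsection{The correction to the I-Love relation}

At small coupling, Eq.~\eqref{eq:floor1} gives a counterpart of
Eq.~\eqref{eq:fit} that holds for every star,
\begin{equation}
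  \delta\bi\equiv\frac{\ell^4I_1}{M^3}\geqslant\frac{16}3\,\bar\xi\,\bi_0^2
  \left(\sqrt{5\bi_0/2}-\frac5{14}\right)^{-9}.
  \label{eq:newfit}
\end{equation}
At $\bl=580$ the right-hand side is $2.2\times10^{-4}\,\bar\xi$, while the fit
gives $3.8\times10^{-4}\,\bar\xi$. Since $\bar\xi\propto\ell^4$, replacing the
catalog of equations of state by a theorem costs only about $14\%$ in $\ell$.

We can also identify the post-Minkowskian order $b$ of the correction. For any
fixed density profile and $C\to0$, we have $W\propto M/R^3$ and
$\omega_0'\propto M/R^2$. Hence $I_1=48\,a(T\omega_0,T\omega_0)\propto M^4/R^5$,
and $\delta\bi\propto\bar\xi C^5\propto\bar\xi/\bl$. The order is therefore
$b=5$, as Eq.~\eqref{eq:ahc} already indicates for constant density. In that
case $\bl\simeq1/(2C^5)$ and $\delta\bi\simeq(32/75)\,\bar\xi/\bl$. The value
$b=4$ should be read as an effective slope over the range of neutron stars.

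\subsection{Future measurements}

Suppose that future observations establish $I/I_0\leqslant1+\delta$, with $I_0$
inferred from $\bl$. If $\delta\geqslant16z_{\rm c}/21$, Box~2 shows that no
coupling is excluded. On the other hand, Box~3 shows that every allowed coupling
obeys
\begin{equation}
  1-\frac{\tanh x}x\leqslant\frac{\Lambda R_*^3}{2I_0}\,\frac\delta{1+\delta}\,.
  \label{eq:forecast}
\end{equation}
The left-hand side increases from $0$ to $1$ with $x$. This is therefore an
upper limit on $\ell$ whenever the right-hand side is smaller than one, and it
requires no expansion in the coupling.

As an illustration, take $M=1.4~\msun$, $\bi_0=11.5$ and $\Lambda=1$, so that
$R_*\approx5.00\,M$. Then $\delta=5\%$ gives $\ell\lesssim10$~km, and
$\delta=2\%$ gives $\ell\lesssim7.6$~km. If no upper limit on $\Lambda$ is
available, Eq.~\eqref{eq:floor3} can be used with an upper limit on $R$.

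\section{Summary}
\label{sec:summary}

We bounded the moment of inertia of slowly rotating stars in dynamical
Chern-Simons gravity from both sides, at every coupling and without choosing an
equation of state. The fractional increase is always smaller than
$16z_{\rm c}/21$, with an optimal constant. At first order, it is bounded below
by an explicit function of the mass, the general-relativistic moment of inertia
and the coupling. This lower bound extends to all couplings at the price of one
structural parameter.

These results do not lower the number $16$~km. They show that it does not follow
from the data used to obtain it: a realistic star remains inside the error box
at every coupling, and the expansion is not reliable at the quoted limit.
Constraints from black-hole ringdown~\cite{SGB,Chung} do not use stellar moments
of inertia and are not affected. Neutron stars can still test the theory through
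Eq.~\eqref{eq:forecast}, once the moment of inertia and the value predicted from
the tidal deformability can be compared to within several percent. A natural
next step is to look for similar bounds on the spin-induced quadrupole moment,
which requires going to second order in the spin.

\end{document}
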